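\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\OC}{\mathcal O(\mathcal C)}
\newcommand{\GC}{\mathcal G(\mathcal C)}
\newcommand{\one}{\mathbf 1}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\vecg}{Vec}
\DeclareMathOperator{\sem}{semion}
\DeclareMathOperator{\Tr}{Tr}

\title[Modular categories of dimension congruent to 2 modulo 4]{A short proof
of the factorization of modular categories of dimension congruent to 2
modulo 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chakravarthy, Czenky and Plavnik proved that a modular category $\C$ with
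$\FPdim(\C)\equiv 2\pmod 4$ is the Deligne product of an odd-dimensional
modular category and a semion category. We give a short proof. Reducing one
orthogonality relation modulo a prime above $2$ produces a non-trivial
self-dual simple object whose row in the $S$-matrix has no zeros. Such an
object is invertible, and it generates the semion factor. The same lemmas apply
to odd primes of multiplicity one in the dimension of an integral modular
category.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Modular tensor categories (MTCs) arise from quantum groups and provide the
algebraic data for three-dimensional topological quantum field theories. A
basic tool for classifying them is M\"uger's theorem that every modular
subcategory splits off as a Deligne factor~\cite{M}. It is therefore useful to
have numerical conditions that force a modular subcategory to exist.

\medbreak
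This note concerns one such condition, found by Chakravarthy, Czenky and
Plavnik~\cite{CCP}. Their main result, stated below, reduces the study of MTCs
of dimension congruent to $2$ modulo $4$ to the odd-dimensional case. We write
$\sem$ for a pointed modular category of rank $2$.

\begin{maintheorem}
If $\C$ is an MTC and $\FPdim(\C)\equiv 2\pmod 4$, then the group of
invertibles of $\C$ has even order, and
$\C\cong\widetilde{\C}\boxtimes\sem$ for some odd-dimensional MTC
$\widetilde{\C}$.
\end{maintheorem}

The difficulty is to find an invertible object of order $2$. The proof
in~\cite{CCP} starts from the existence of some non-trivial invertible object,
due to Burciu and Palcoux~\cite{BP}. It continues with an analysis of fermions,
a de-equivariantization, and an induction on the dimension.

The closest earlier argument, and the most direct one we know, is in~\cite{BP}
itself. There, the Burnside-type vanishing theorem of Gelaki, Naidu and
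Nikshych~\cite[Theorem 6.1]{GNN} is combined with duality for hypergroups to
show that a weakly integral MTC satisfies
\begin{equation}\label{product}
\Bigl(\prod_{X\in\OC}\frac{[X]}{\FPdim(X)}\Bigr)^2
=\frac{1}{\FPdim(\C_{\mathrm{ad}})}
\sum_{X\in\mathcal O(\C_{\mathrm{ad}})}\FPdim(X)\,[X].
\end{equation}
This restricts the primes dividing the dimension of the adjoint subcategory
$\C_{\mathrm{ad}}$, and the universal grading then yields invertible objects.
The current version of~\cite{BP} deduces that, in an integral MTC, each prime
of multiplicity one in the dimension contributes a pointed factor. Since MTCs
of dimension congruent to $2$ modulo $4$ are integral~\cite{BPR,DN}, this also
gives the theorem. Burciu has obtained extensions of It\^o--Michler
type~\cite{B1,B2}. The most recent one covers braided categories and rests on
an analogue of~\eqref{product} for conjugacy classes.

\medbreak
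Our proof finds the semion directly in the $S$-matrix. When the simple objects
have odd dimension, orthogonality says that the characters of the Grothendieck
ring add up to zero modulo a prime above $2$. By linear independence of
characters, an even number of them are congruent to the dimension character. So
one of these belongs to a self-dual simple object $f\not\cong\one$. The row of
$f$ in the $S$-matrix has no zeros, and hence $f$ is invertible of order $2$.

This last implication is the vanishing theorem of~\cite{GNN}. It is the
ingredient that we share with~\cite{BP}, and we include its proof, which takes
a few lines. The parity count replaces the identity~\eqref{product}, the
hypergroups, the adjoint subcategory and the universal grading. We also use no
de-equivariantization, no structure theory of symmetric categories, no
induction, and no prior knowledge that $\C$ is integral.

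Section~\ref{prelim} lists the standard facts that we assume. In
Section~\ref{factorization} we prove Theorem~\ref{main}, and then recover the
corresponding results of~\cite{CCP,BP} for odd primes.

\section{Preliminaries}\label{prelim}

Our general reference is~\cite{EGNO}. We take the ground field to be
$\mathbb C$. This loses no generality: a braided fusion category over an
algebraically closed field of characteristic zero is defined over
$\overline{\mathbb Q}$, see~\cite[Section 9.1]{EGNO}
and~\cite[Remark 2.33]{ENO}, and extending scalars changes neither the fusion
rules nor the centralizers.

\subsection{Fusion categories}

Let $\C$ be a fusion category. We write $\OC$ for its set of simple objects up
to isomorphism and $K(\C)$ for its Grothendieck ring, and we put
\[
d_X=\FPdim(X),\qquad D=\FPdim(\C)=\sum_{X\in\OC}d_X^2.
\]
Multiplication by an object $X$ on $K(\C)$ is given by an integer matrix $N_X$,
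and $N_{X^*}$ is the transpose $N_X^{T}$. The invertible objects are those with
$d_X=1$, and they form a group $\GC$. An element $g\in\GC$ of order $n$
generates a pointed fusion subcategory $\C[g]$ of dimension $n$.

We call $\C$ \emph{weakly integral} if $D\in\mathbb Z$, and \emph{integral} if
every $d_X\in\mathbb Z$. We use two results from~\cite{ENO}.

\begin{itemize}
\item[(F1)] If $\C$ is weakly integral, then $d_X^2\in\mathbb Z$ for all
$X\in\OC$, and $\C$ has a spherical structure in which each $X$ has dimension
$d_X$ \cite[Propositions 8.23, 8.24 and 8.27]{ENO}.
\item[(F2)] If $\K$ is a fusion subcategory of a fusion category $\mathcal L$,
then $\FPdim(\mathcal L)/\FPdim(\K)$ is an algebraic integer
\cite[Proposition 8.15]{ENO}.
\end{itemize}

\subsection{Modular tensor categories}

An MTC is a braided spherical fusion category whose $S$-matrix
$s_{X,Y}=\operatorname{tr}(c_{Y,X}c_{X,Y})$, $X,Y\in\OC$, is invertible. Let
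$\C$ be a weakly integral MTC, and let $\K'$ denote the M\"uger centralizer of
a fusion subcategory $\K$.

\begin{itemize}
\item[(M1)] We have $\FPdim(\K)\FPdim(\K')=D$. If $\K\cap\K'=\vecg$, then $\K$
and $\K'$ are modular and $\C\cong\K'\boxtimes\K$
\cite[Theorems 3.2 and 4.2]{M}.
\end{itemize}

Modularity, centralizers and invertible objects do not depend on the choice of
spherical structure. We may therefore compute $S$ with the spherical structure
of (F1), and still apply (M1) with the original one. The following properties
of $S$ are in~\cite[Sections 8.13 and 8.14]{EGNO}.

\begin{itemize}
\item[(M2)] We have $s_{X,Y}=s_{Y,X}=s_{X^*,Y^*}$, $s_{X,\one}=d_X$, and
\begin{equation}\label{orth}
\sum_{Z\in\OC}s_{X,Z}\,s_{Y^*,Z}=D\,\delta_{X,Y}.
\end{equation}
\item[(M3)] For each $Y\in\OC$, the formula $\chi_Y(X)=s_{X,Y}/d_Y$ defines a
ring homomorphism $\chi_Y\colon K(\C)\to\mathbb C$.
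\end{itemize}

Thus $\chi_\one(X)=d_X$ and $\chi_{Y^*}(X)=\chi_Y(X^*)$. The $\chi_Y$ are
distinct because $S$ is invertible. Their number is the rank of $K(\C)$, so
they are all the ring homomorphisms $K(\C)\to\mathbb C$. For any object $X$,
the value $\chi_Y(X)$ is an eigenvalue of $N_X$, and hence an algebraic
integer. In particular, by~\eqref{orth} the rational number
$D/d_Y^2=\sum_Z\chi_Y(Z)\chi_{Y^*}(Z)$ is an algebraic integer. This is the
familiar fact~\cite[Lemma 1.2]{EG} that
\begin{equation}\label{divides}
d_Y^2\ \text{ divides }\ D\quad\text{for all }Y\in\OC.
\end{equation}

\section{Factorization}\label{factorization}

\subsection{MTCs of dimension congruent to 2 modulo 4}

The proof of Theorem~\ref{main} uses three lemmas. We state them for all
primes, since this costs nothing. The first reduces the factorization to
finding an invertible object. Its conclusion is known from~\cite{CCP}.

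\begin{lemma}\label{split}
Let $\C$ be a weakly integral MTC, and let $g\in\GC$ have prime order $p$,
where $p^2\nmid D$. Then $\C[g]$ and $\C[g]'$ are modular, the dimension of
$\C[g]'$ is prime to $p$, and $\C\cong\C[g]'\boxtimes\C[g]$.
\end{lemma}

\begin{proof}
The dimension of $\C[g]'$ is an integer by (F1). It equals $D/p$ by (M1), so it
is prime to $p$. Hence $\C[g]\not\subseteq\C[g]'$ by (F2). The only proper
fusion subcategory of $\C[g]$ is $\vecg$, so $\C[g]\cap\C[g]'=\vecg$ and (M1)
applies.
\end{proof}

The second lemma recognizes invertible objects. It is~\cite[Theorem 6.1]{GNN}.
The idea of the proof is Burnside's, and averages over Galois conjugates are
used in the same way in~\cite{DP}.

\begin{lemma}\label{nozeros}
Let $\C$ be a weakly integral MTC and $Y\in\OC$. If $\chi_Y(X)\neq0$ for all
$X\in\OC$, then $Y$ is invertible.
\end{lemma}

\begin{proof}
For $X\in\OC$, put $b_X=\chi_X(Y\otimes Y^*)=s_{X,Y}\,s_{X^*,Y}/d_X^2$. This is
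a non-zero eigenvalue of the positive semidefinite integer matrix $N_YN_Y^{T}$.
So its Galois conjugates are positive and their product is an integer. By the
AM--GM inequality, their mean is at least $1$. This mean is $t(b_X)$, where
$t=\Tr_{E/\mathbb Q}/[E:\mathbb Q]$ and $E$ is a number field containing all
the $b_X$.

By~\eqref{orth} we have $D=\sum_X d_X^2b_X$. Since $t$ is $\mathbb Q$-linear
and $b_\one=d_Y^2$, we get
\[
D=\sum_{X\in\OC}d_X^2\,t(b_X)\ \geq\ d_Y^2+\sum_{X\neq\one}d_X^2=d_Y^2+D-1.
\]
Hence $d_Y=1$.
\end{proof}

The third lemma supplies objects to which the second applies. Given a prime
$p$, fix a maximal ideal $\pp$ containing $p$ in the ring
$\overline{\mathbb Z}$ of algebraic integers, and set
\[
B_p=\{\,Y\in\OC \ :\ \chi_Y(X)\equiv d_X \bmod \pp\ \text{ for all }X\in\OC\,\}.
\]
This set is modeled on Brauer's principal $p$-block of a finite group, for
which the analogue of the lemma is classical, see~\cite[Chapter 3]{N}.

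\begin{lemma}\label{block}
Let $\C$ be a weakly integral MTC and $p$ a prime dividing $D$. Then $p$
divides $\sum_{Y\in B_p}d_Y^2$.
\end{lemma}

\begin{proof}
By~\eqref{orth}, every $X\in\OC$ satisfies
\[
\sum_{Y\in\OC}d_Y^2\,\chi_Y(X)=\sum_{Y\in\OC}s_{X,Y}\,s_{\one,Y}
=D\,\delta_{X,\one}\equiv0\pmod{\pp}.
\]
This is a linear relation among the reductions of the $\chi_Y$, which are ring
homomorphisms from $K(\C)$ to the field $\overline{\mathbb Z}/\pp$. By
Dedekind's lemma, distinct homomorphisms from a ring to a field are linearly
independent over that field. So the total coefficient of the reduction of
$\chi_\one$ vanishes. That is, $\sum_{Y\in B_p}d_Y^2$ lies in
$\pp\cap\mathbb Z=p\mathbb Z$.
\end{proof}

\begin{theorem}\label{main}
If $\C$ is an MTC and $\FPdim(\C)\equiv 2\pmod 4$, then the group of
invertibles of $\C$ has even order, and
$\C\cong\widetilde{\C}\boxtimes\sem$ for some odd-dimensional MTC
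$\widetilde{\C}$.
\end{theorem}

\begin{proof}
It is enough to find a self-dual $f\in\OC$, $f\neq\one$, with $\chi_f(X)\neq0$
for all $X\in\OC$. Indeed, $f$ is then invertible by Lemma~\ref{nozeros}, and
it has order $2$ because it is self-dual. Lemma~\ref{split} gives the
factorization, with $\sem=\C[f]$ and $\widetilde{\C}=\C[f]'$.

Suppose that $\C$ is integral. By~\eqref{divides}, $d_X$ is odd for all
$X\in\OC$, so $|B_2|$ is even by Lemma~\ref{block}. Since
$\chi_{Y^*}(X)=\chi_Y(X^*)$ and $d_{X^*}=d_X$, duality is an involution of
$B_2$. It fixes $\one$, so it has a second fixed point $f$. For all $X\in\OC$
we have $\chi_f(X)\equiv d_X\equiv1\pmod{\pp}$, and thus $\chi_f(X)\neq0$.

Suppose that $\C$ is not integral. Then some automorphism $\sigma$ of
$\overline{\mathbb Q}$ moves some $d_X$, so $\sigma\circ\chi_\one=\chi_f$ for a
simple object $f\neq\one$. The values $\chi_f(X)=\sigma(d_X)$ are non-zero, and
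$f$ is self-dual because $\chi_{f^*}(X)=\sigma(d_{X^*})=\chi_f(X)$.
\end{proof}

\begin{remark}
The non-integral case is in fact empty~\cite{BPR,DN}. We treated it so that the
proof does not depend on this. Note also that $\GC$ is abelian and its order
divides $D$ by (F2). Hence $f$ is its only element of order $2$, and $\C[f]$ is
the only pointed subcategory of rank $2$.
\end{remark}

\subsection{Factorization for odd primes}

The same lemmas give the analogous result for odd primes. It is due
to~\cite{CCP} under the first hypothesis below, and to~\cite{BP} under the
second.

\begin{theorem}
Let $\C$ be a weakly integral MTC, and let $p$ be an odd prime that divides
$\FPdim(\C)$ exactly once. Assume that $p$ divides $|\GC|$, or that $\C$ is
integral. Then $\C\cong\widetilde{\C}\boxtimes\mathcal P$, where $\mathcal P$
is a pointed MTC of dimension $p$ and $\widetilde{\C}$ is an MTC of dimension
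prime to $p$.
\end{theorem}

\begin{proof}
If $p$ divides $|\GC|$, apply Lemma~\ref{split} to an element of order $p$.

If $\C$ is integral, then by~\eqref{divides} no $d_X$ with $X\in\OC$ lies in
$\pp$. So $B_p\subseteq\GC$ by Lemma~\ref{nozeros}, and $p$ divides $|B_p|$ by
Lemma~\ref{block}. For $g,h\in B_p$ and $X\in\OC$, the multiplicativity of
$\chi_X$ gives
\[
d_X\,\chi_{g\otimes h}(X)=\chi_g(X)\chi_h(X)\equiv d_X^2\pmod{\pp},
\]
and so $g\otimes h\in B_p$. Thus $B_p$ is a subgroup of $\GC$, and we are in
the first case.
\end{proof}

\end{document}
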